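\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BC}{H^{1,1}_{\mathrm{BC}}}
\newcommand{\NA}{\overline{\operatorname{NA}}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
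\newcommand{\Null}{\operatorname{Null}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bir}{\dashrightarrow}

\title[The log MMP for K\"ahler $3$-folds: a short proof]{A short proof of the log minimal model program for K\"ahler $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Das and Hacon on minimal models and Mori fiber spaces for $\Q$-factorial dlt compact K\"ahler $3$-folds. We first prove the base point free theorem, using neither the K\"ahler cone theorem nor a K\"ahler minimal model program. The main point is that, on arbitrarily thick infinitesimal neighborhoods of its null locus, a nef and big adjoint class can be replaced by a globally generated line bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model program (MMP) simplifies a variety by contracting curves on which the canonical class is negative. On a projective variety each contraction is given by the sections of a line bundle. On a compact K\"ahler variety the class that ought to define the contraction is usually transcendental, so there are no sections to work with. Constructing the contractions is therefore the central problem of the K\"ahler MMP.

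In dimension $3$ the theory was developed by H\"oring and Peternell for terminal singularities \cite{HP16, HP15, HP24}, and extended in \cite{CHP16, DO24}. Das and Hacon \cite{DH20} completed it for dlt pairs. The purpose of this article is to give a simpler proof of their two main results.

\begin{theorem}\label{t-mm}
Let $X$ be a $\Q$-factorial compact K\"ahler $3$-fold and $(X,B)$ a dlt pair with $K_X+B$ pseudo-effective. Then finitely many $(K_X+B)$-flips and divisorial contractions
\[\phi:X=X_0\bir X_1\bir\cdots\bir X_n\]
lead to a model on which $K_{X_n}+\phi_*B$ is nef.
\end{theorem}

A second proof of this theorem is given in \cite{DH23}.

\begin{theorem}\label{t-mfs}
Let $X$ be a $\Q$-factorial compact K\"ahler $3$-fold and $(X,B)$ a dlt pair with $K_X+B$ not pseudo-effective. Then finitely many $(K_X+B)$-flips and divisorial contractions $\phi:X\bir X_n$ lead to a Mori fiber space $f:X_n\to Z$. That is, $\dim Z<3$, $\rho(X_n/Z)=1$ and $-(K_{X_n}+\phi_*B)$ is $f$-ample.
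\end{theorem}

As in \cite{DH20}, we quote the facts that a given flipping contraction has a flip and that $3$-fold flips terminate (Theorem \ref{t-flips}). All the contractions come from the following base point free theorem.

\begin{theorem}\label{t-bpf}
Let $(X,B)$ be a pair on a compact K\"ahler $3$-fold and let $\alpha\in\BC(X)$ be nef. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item the pair is klt and the class $\alpha-(K_X+B)$ is nef and big, or
\item the pair is $\Q$-factorial dlt and the class $\alpha-(K_X+B)$ is K\"ahler.
\end{enumerate}
Then $\alpha=f^*\alpha_Z$ for a contraction $f:X\to Z$ and a K\"ahler class $\alpha_Z$ on $Z$. Moreover, $Z$ has rational singularities, $R^if_*\OO_X=0$ for $i>0$, and in case (ii) $-(K_X+B)$ is $f$-ample.
\end{theorem}

For $\Q$-factorial $X$ this is \cite[Theorem 1.7]{DH20}, which generalizes \cite{TZ18, Hor21}. There it is obtained from the cone theorem and from separate constructions for small rays, divisors contracted to a point and divisors contracted to a curve. The last construction runs an auxiliary MMP on a strongly $\Q$-factorial dlt model. We prove Theorem \ref{t-bpf} directly, and treat all bimeromorphic contractions at once.

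The closest earlier work is that of Hacon and Xie \cite{HX26}, who prove the base point free theorem in every dimension. When $\alpha$ is big, they contract the subspaces $N_1\subset N_2\subset\cdots$ defined by the multiplier ideals of a K\"ahler current in $\alpha$, and then extend the contraction to $X$ by the methods of Artin and Fujiki. We follow this outline. To pass from $N_j$ to $N_{j+1}$, they use adjunction for generalized pairs, a contraction theorem for non-klt generalized pairs of lower dimension, and a gluing of morphisms. Their induction also involves the cone theorem, the canonical bundle formula and the MMP with scaling.

Our contribution is that in dimension $3$ all of this can be replaced by one observation: $H^2(N_k,\OO_{N_k})=0$. Because of it, $\alpha|_{N_k}$ can be traded for a \emph{line bundle} with the same trivial curves. Vanishing theorems on smooth surfaces then show that a power of this line bundle is globally generated, much as in the classical argument of Kawamata and Shokurov (cf. \cite[\S 3.2]{KM98}). Its sections contract $N_k$, so there are no morphisms to glue and no complex structure on a quotient of $N_k$ to construct.

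When $\alpha$ is not big, we follow the plan of \cite{HP15} and \cite[\S\S 4--5]{DH20}, including the use of Guenancia's positivity theorem, but we need no terminal model and no nef reduction. No result of \cite{DH20}, \cite{DH23} or \cite{HX26} is used in the proofs, nor any earlier cone or contraction theorem for K\"ahler $3$-folds.

Section \ref{s-prelim} states the results that we quote and proves four lemmas. Theorem \ref{t-bpf}(i) is proved in Section \ref{s-big} when $\alpha^3>0$ and in Section \ref{s-nonbig} when $\alpha^3=0$. In Section \ref{s-main} we deduce the main theorems.

\section{Preliminaries}\label{s-prelim}

Varieties are reduced and irreducible complex spaces. A \emph{contraction} is a surjective morphism with connected fibers between normal compact varieties. Resolutions are always projective morphisms, so a resolution of a compact K\"ahler variety is K\"ahler. By Hironaka's theorems, any compact bimeromorphic model is dominated by such a resolution.

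In a \emph{pair} $(X,B)$ the variety $X$ is normal, $B$ is an effective $\Q$-divisor and $K_X+B$ is a $\Q$-line bundle. For singularities of pairs see \cite{KM98}. Klt singularities are rational (\cite[Theorem 5.22]{KM98}, \cite[Theorem 3.12]{Fjn22}). As in \cite{DH20}, \emph{$\Q$-factorial} means that all Weil divisors and the canonical sheaf are $\Q$-Cartier. For the negativity lemma in the analytic setting see \cite[Lemma 1.3]{Wan21}.

Let $X$ be a normal compact variety and $\HH_X\cong\OO_X/\R$ its sheaf of pluriharmonic functions. The space $\BC(X)=H^1(X,\HH_X)$ consists of the classes of real $(1,1)$-forms with local potentials. It maps to $H^2(X,\R)$, injectively if $X$ is K\"ahler with rational singularities. The classes of positive closed currents of bidimension $(1,1)$ generate a closed cone $\NA(X)$ in its dual. We refer to \cite[\S 3]{HP16} for these notions. For a contraction $f:X\to Z$ we put $\rho(X/Z)=\dim\BC(X)/f^*\BC(Z)$.

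On a compact K\"ahler variety a class is \emph{nef} if it is a limit of K\"ahler classes. A nef class is \emph{big} if its top self-intersection is positive; this agrees with the definition by K\"ahler currents \cite[Theorem 0.5]{DP04}. A curve $C$ is \emph{$\gamma$-trivial} if $\gamma\cdot C=0$. We use the same symbol for a divisor or line bundle and for its class. Finally, let $h$ be a morphism of compact varieties. If the class of a $\Q$-line bundle is a K\"ahler class plus an $h$-pullback, then the bundle has positive curvature on the fibers, and so it is $h$-ample.

\subsection{Quoted results}

\begin{theorem}[Kawamata--Viehweg vanishing, {\cite[Theorem 3.7]{Nak87}}]\label{t-kv}
Let $h:V\to T$ be a projective morphism of compact varieties with $V$ smooth. Let $\Delta$ be a simple normal crossing (snc) $\Q$-divisor with coefficients in $[0,1]$, and $L$ a line bundle such that $L-(K_V+\Delta)$ is $h$-ample. Then $R^ih_*L=0$ for $i>0$.
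\end{theorem}

Coefficients equal to $1$ are allowed because $\Delta$ may be replaced by $(1-\ve)\Delta$.

\begin{theorem}[{\cite[Theorem 1.1]{CT15}, \cite[Theorem 3.17]{Bou04}}]\label{t-ct}
A nef and big class $\gamma$ on a compact K\"ahler manifold contains a K\"ahler current with analytic singularities whose singular set is $\Null(\gamma)$, the union of the positive dimensional subvarieties $P$ with $\gamma^{\dim P}\cdot P=0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{Fuj75}}]\label{t-fujiki}
Let $A$ be an effective Cartier divisor on a complex space $Y$, regarded as a possibly non-reduced subspace, and $\varphi:A\to A'$ a proper surjective morphism. Suppose that $\OO_A(-A)$ is $\varphi$-ample and that $R^1\varphi_*\OO_A(-iA)=0$ for all $i>0$. Then $\varphi$ extends to a proper surjective morphism $Y\to Y'$ onto a complex space $Y'\supset A'$, which maps $Y\setminus A$ isomorphically onto $Y'\setminus A'$.
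\end{theorem}

\begin{theorem}\label{t-uniruled}
Let $Y$ be a smooth compact K\"ahler $3$-fold.
\begin{enumerate}
\item \cite[Corollary 1.2]{Bru06} If $K_Y$ is not pseudo-effective, then $Y$ is uniruled.
\item \cite{Gue20} Let $q:Y\to W$ be a contraction onto a smooth K\"ahler surface with general fiber $F$. Let $\Delta$ be an snc $\Q$-divisor with coefficients in $[0,1)$ and $\eta$ a K\"ahler class. If $(K_Y+\Delta+\eta)\cdot F\geq0$, then $K_{Y/W}+\Delta+\eta$ is pseudo-effective.
\end{enumerate}
\end{theorem}

The main theorem of \cite{Gue20} gives (2) when the inequality is strict and $\Delta$ is horizontal. For the form above, replace $\eta$ by $(1+\ve)\eta$, let $\ve\to0$, and add back the vertical part of $\Delta$.

\begin{theorem}\label{t-flips}
Let $(X,B)$ be a $\Q$-factorial dlt pair on a compact K\"ahler $3$-fold.
\begin{enumerate}
\item \cite{Sho92}, \cite[Theorem 4.3]{CHP16} Let $f:X\to Z$ be a small contraction of an extremal ray of $\NA(X)$, with $Z$ K\"ahler and $-(K_X+B)$ $f$-ample. Then its flip $(X^+,B^+)$ exists, and is again a $\Q$-factorial dlt pair on a compact K\"ahler $3$-fold.
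\item \cite{Kaw92}, \cite[Theorem 1.12]{DO24} There is no infinite sequence of such flips.
\end{enumerate}
\end{theorem}

In both statements the contractions are part of the hypothesis. This theorem is used only in Section \ref{s-main}.

\subsection{Technical lemmas}
The first three lemmas are standard, and we include their proofs.

\begin{lemma}\label{l-kodaira}
Let $X$ be a normal compact K\"ahler variety of dimension $n\in\{2,3\}$, $B$ a $\Q$-divisor and $\gamma$ a nef and big class on $X$. There is a resolution $\mu:Y\to X$, dominating any given one, such that
\[\mu^*\gamma=\kappa+E,\]
where $\kappa$ is K\"ahler, $E\geq0$ is a $\Q$-divisor, $E\cup\mu_*^{-1}B$ is snc, and $(\mu^*\gamma)^{n-1}\cdot S=0$ for every component $S$ of $E$. The support of $E$ contains all $\mu^*\gamma$-trivial curves, and hence contains $\Ex(\mu)$.
\end{lemma}

\begin{proof}
Let $\mu_1:Y_1\to X$ be a resolution and $T$ the current that Theorem \ref{t-ct} gives in $\mu_1^*\gamma$. Say $T\geq\kappa_1$, where $\kappa_1$ is a K\"ahler form. Take a log resolution $p:Y\to Y_1$ of the singularities of $T$, of $\Ex(\mu_1)$ and of the strict transform of $B$. Then $p^*(T-\kappa_1)$ is the sum of an effective $\R$-divisor $E'$ and a positive current with bounded potentials, whose class is nef. Choose a $p$-exceptional $E''\geq0$ such that $p^*\kappa_1-E''$ is a K\"ahler class, and put $E=E'+E''$. Then $\kappa=\mu^*\gamma-E$ is K\"ahler. This persists when we perturb the coefficients of $E$ to make them rational. A $\mu^*\gamma$-trivial curve has negative degree against $E$, so it lies in $E$.

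Let $S$ be a component of $E$. If $S$ is $p$-exceptional, then clearly $(\mu^*\gamma)^{n-1}\cdot S=0$. Otherwise $p(S)$ is a component of $\Null(\mu_1^*\gamma)$, which settles the case $n=2$. If $n=3$ and $(\mu^*\gamma)^2\cdot S>0$, then a general point of $S$ must lie on a $\mu^*\gamma$-trivial curve in $S$. But $\mu^*\gamma|_S$ is nef and big, so by the case $n=2$ there are only finitely many such curves, a contradiction.
\end{proof}

For the next lemma compare \cite[\S 12.1]{KM92} and \cite[Lemma 3.3]{HP16}.

\begin{lemma}\label{l-descent}
Let $f:X\to Z$ be a contraction with $X$ K\"ahler and $R^if_*\OO_X=0$ for $i>0$. A class in $\BC(X)$ of degree zero on all contracted curves lies in $f^*\BC(Z)$. A line bundle of degree zero on all contracted curves has a positive power in $f^*\Pic(Z)$.
\end{lemma}

\begin{proof}
Push forward the sequences
\[0\to\Z\to\OO_X\to\OO_X^*\to0,\qquad 0\to\R\to\OO_X\to\HH_X\to0.\]
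Since $\OO_Z\to\OO_Z^*$ is surjective, we get $R^1f_*\Z=0$. Hence $R^1f_*\R=0$ and $f_*\HH_X=\HH_Z$. For every $z\in Z$ we also get
\[(R^1f_*\OO_X^*)_z\cong H^2(X_z,\Z),\qquad (R^1f_*\HH_X)_z\cong H^2(X_z,\R).\]
So near $X_z$ a K\"ahler class is a real combination of classes of line bundles. Perturbing the coefficients gives a positive line bundle, and thus $X_z$ is projective. On a projective scheme a numerically trivial line bundle has torsion Chern class \cite[Corollary 1.4.38]{Laz04}. Therefore degrees on curves detect the elements of $H^2(X_z,\Q)$, and so also those of $H^2(X_z,\R)$.

It follows that the given class maps to zero in $H^0(Z,R^1f_*\HH_X)$. By the Leray sequence it comes from $H^1(Z,\HH_Z)$. Likewise, as $Z$ is compact, a fixed power of the given line bundle is trivial near every fiber, and so is a pullback.
\end{proof}

The following argument is taken from \cite[Proposition 3.3]{DP04}.

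\begin{lemma}\label{l-kahler}
Let $g:V\to Z$ be a contraction from a compact K\"ahler manifold, and let $\gamma\in\BC(Z)$ have positive degree on every curve. Suppose that $g^*\gamma=\kappa+E$ with $\kappa$ K\"ahler and $E\geq0$, that $P=g(\Supp E)$ has dimension at most $1$, and that $g$ maps $V\setminus\Supp E$ isomorphically onto $Z\setminus P$. Then $\gamma$ is K\"ahler.
\end{lemma}

\begin{proof}
Represent $\gamma$ by a smooth form $\vartheta$ with local potentials. Call a smooth function $u$ \emph{good} if $\vartheta+dd^cu$ is a K\"ahler form on its domain. Let $Q\subset Q'$ be closed analytic subsets of $Z$. If $\gamma|_Q$ is K\"ahler and some good function $\psi$ on $Q'\setminus Q$ tends to $-\infty$ along $Q$, then $\gamma|_{Q'}$ is K\"ahler. Indeed, by \cite[Proposition 3.3(i)]{DP04} there is a good function $u$ near $Q$. For $C\gg0$ the regularized maximum of $\psi$ and $u-C$ equals $u-C$ close to $Q$, and equals $\psi$ near the boundary of a fixed small neighborhood of $Q$. Extended by $\psi$, it is a good function on $Q'$.

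Apply this first to $Q\subset P$, where $Q$ is a finite set that contains the singular points of $P$ and meets every component. On the normalization of a curve in $P$, the class $\gamma$ is a K\"ahler class plus a small positive multiple of the preimage of $Q$. This provides $\psi$, so $\gamma|_P$ is K\"ahler. Now apply it to $P\subset Z$, where $\psi$ is provided by the equation $g^*\gamma=\kappa+E$.
\end{proof}

\begin{notation}\label{n-setup}
From here to the end of Section \ref{s-nonbig}, $(X,B)$ is a klt pair on a compact K\"ahler $3$-fold, $\alpha$ is nef, and $\omega=\alpha-(K_X+B)$ is nef and big. For a resolution $\mu:Y\to X$ we write $\alpha_Y=\mu^*\alpha$ and $K_Y+B_Y=\mu^*(K_X+B)$.

There is a resolution, dominating any given one, on which
\begin{equation}\label{e-theta}
\alpha_Y=K_Y+\Theta+\eta.
\end{equation}
Here $\eta$ is K\"ahler, and $\Theta$ is an snc $\Q$-divisor with coefficients less than $1$ whose negative part is $\mu$-exceptional. To see this, write $\mu^*\omega=\kappa+E$ by Lemma \ref{l-kodaira}, and take $\Theta=B_Y+\ve E$ and $\eta=(1-\ve)\mu^*\omega+\ve\kappa$ for a small rational $\ve>0$.
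\end{notation}

Together with Lemma \ref{l-kahler}, the next lemma reduces Theorem \ref{t-bpf} to finding a morphism with the correct fibers.

\begin{lemma}\label{l-reduction}
Let $\mu:Y\to X$ be a resolution and $g:Y\to Z$ a contraction such that
\begin{enumerate}[label=(\alph*)]
\item $g$ contracts every $\alpha_Y$-trivial curve, and
\item $\alpha_Y$ pulls back to zero on a resolution of each subvariety of a fiber of $g$.
\end{enumerate}
Then $g=f\circ\mu$ for a contraction $f:X\to Z$ with $R^if_*\OO_X=0$ for $i>0$. The variety $Z$ has rational singularities, and $\alpha=f^*\alpha_Z$ for a class $\alpha_Z\in\BC(Z)$ of positive degree on every curve.
\end{lemma}

\begin{proof}
The fibers of $\mu$ are connected and projective, so by (a) $g$ is constant on them. As $X$ is normal, $g$ factors through $X$. The hypotheses persist on higher resolutions, so we may assume \eqref{e-theta}.

The $\Q$-line bundle $H=-(K_Y+\Theta)$ has class $\eta-\alpha_Y$. By (b), it is nef and big on a resolution of each subvariety of a fiber of $g$. So the fibers are Moishezon, and $H$ is ample on them by the Nakai--Moishezon criterion \cite[Theorem 3.11]{Kol90}. Thus $H$ is $g$-ample and $\mu$-ample. Since $H=-\lfloor\Theta\rfloor-(K_Y+\{\Theta\})$, Theorem \ref{t-kv} shows that $\OO_Y(-\lfloor\Theta\rfloor)$ has no higher direct images under $g$ or $\mu$. The divisor $-\lfloor\Theta\rfloor$ is effective and $\mu$-exceptional, so $\mu_*\OO_Y(-\lfloor\Theta\rfloor)=\OO_X$. Hence $R^if_*\OO_X=0$ for $i>0$.

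By (b) and Lemma \ref{l-descent} we have $\alpha=f^*\alpha_Z$. Since $g$ is projective, every curve in $Z$ is the image of a curve in $Y$. So $\alpha_Z$ is positive on it by (a).

As $X$ has rational singularities, $R^ig_*\OO_Y=0$ for $i>0$. If $\dim Z=3$, this says that $Z$ has rational singularities. If $\dim Z=2$, we may assume that $g$ factors through a resolution $\nu:W\to Z$, and then $R^1\nu_*\OO_W\subset R^1g_*\OO_Y=0$. If $\dim Z\leq1$, then $Z$ is smooth.
\end{proof}

\section{Base point freeness for big classes}\label{s-big}

In this section we keep Notation \ref{n-setup} and assume that $\alpha^3>0$. Fix a resolution $\mu:Y\to X$ and a decomposition
\[\alpha_Y=\kappa+E\]
as in Lemma \ref{l-kodaira}. We may assume that $E\neq0$, since otherwise $\alpha$ is K\"ahler.

The plan is to blow down a large multiple of $E$ by Theorem \ref{t-fujiki}. For this we need a morphism defined on that non-reduced divisor. We obtain it from a line bundle on a thickening of $\mu(E)$, which we build one component at a time.

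\subsection{The filtration}
Put $D_0=\lfloor B_Y\rfloor$. Since $(X,B)$ is klt, $-D_0$ is effective and $\mu$-exceptional; in particular it is supported on $E$. Given $D_j$, let $c_j$ be the largest number such that all coefficients of $B_Y+c_jE-D_j$ are at most $1$. Choose a component $S_j$ of $E$ whose coefficient equals $1$, and put $D_{j+1}=D_j+S_j$. By induction, the $c_j$ are rational, $0<c_0\leq c_1\leq\cdots$, and
\[B_Y+c_jE-D_j=S_j+\Delta_j,\]
where $\Delta_j$ has coefficients in $[0,1]$ and does not contain $S_j$. The divisors $D_j-c_jE$ stay bounded, so $c_j\to\infty$. Thus every component of $E$ occurs among the $S_j$, and $D_j$ exceeds any given multiple of $E$ for $j\gg0$.

The class $\kappa_j=\mu^*\omega+c_j\kappa$ is K\"ahler, and
\begin{equation}\label{e-Y}
-D_j-(K_Y+S_j+\Delta_j)=-(K_Y+B_Y)-c_jE=\kappa_j-(1+c_j)\alpha_Y.
\end{equation}
Let $L_j=\OO_Y(-D_j)|_{S_j}$. By adjunction,
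\begin{equation}\label{e-S}
L_j-(K_{S_j}+\Delta_j|_{S_j})=\bigl(\kappa_j-(1+c_j)\alpha_Y\bigr)|_{S_j}.
\end{equation}

Put $\JJ_j=\mu_*\OO_Y(-D_j)$. Then $\OO_X=\JJ_0\supset\JJ_1\supset\cdots$, and these ideals define closed subspaces $\emptyset=N_0\subset N_1\subset\cdots$ of $X$. By \eqref{e-Y} and Theorem \ref{t-kv}, $R^i\mu_*\OO_Y(-D_j)=0$ for all $i>0$ and all $j$. Pushing forward
\[0\to\OO_Y(-D_{j+1})\to\OO_Y(-D_j)\to L_j\to0,\]
we find that $R^i\mu_*L_j=0$ for $i>0$ and that $\mu_*L_j=\JJ_j/\JJ_{j+1}$. So there are exact sequences
\begin{equation}\label{e-N}
0\to\mu_*L_j\to\OO_{N_{j+1}}\to\OO_{N_j}\to0.
\end{equation}

Variants of the next lemma appear in \cite{HP16} and \cite{DH20}.

\begin{lemma}\label{l-surface}
Let $S$ be a component of $E$ with $\alpha_Y|_S\neq0$. There is a contraction $\pi_S:S\to T_S$ onto a smooth curve such that $\alpha_Y|_S$ is a positive multiple of the class of a fiber. Either $\mu|_S$ factors through $\pi_S$, or the general fiber of $\pi_S$ is $\PP^1$.
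\end{lemma}

\begin{proof}
The class $a=\alpha_Y|_S$ is nef and $a^2=0$. If $\mu(S)$ is a curve, take the Stein factorization of $S\to\mu(S)$. So assume that $\mu(S)$ is a surface, and let $j$ be the first index with $S_j=S$. Then $S$ is not a component of $D_j$, and $L_j=\OO_S(-D_j|_S)$ is a sheaf of meromorphic functions.

We claim that $\mu$ contracts every curve $C$ with negative coefficient in $D_j|_S$. If not, $\mu|_S$ is finite over a neighborhood of a general point $x\in\mu(C)$. Then $(\mu_*L_j)_x$ generates $L_j$ at the points over $x$, so it contains a germ with a pole along $C$. This is impossible, because $\JJ_j\subset\OO_X$ surjects onto $\mu_*L_j$.

Hence $L_j\cdot a\leq0$. Intersecting \eqref{e-S} with $a$ gives
\[K_S\cdot a=L_j\cdot a-\Delta_j|_S\cdot a-\kappa_j|_S\cdot a<0.\]
In particular $H^0(S,K_S)=0$, so $S$ is projective and $a$ is the class of a nef $\R$-divisor.

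Write $a$ as a finite sum of extremal vectors of $\NE(S)$. All of them are $a$-trivial, and at least one is $K_S$-negative. By \cite[Theorems 1.24 and 1.28]{KM98}, its ray is spanned by a line in $S=\PP^2$, by a fiber of a $\PP^1$-bundle structure on $S$, or by a $(-1)$-curve. The first case is excluded by $a\neq0$. In the second, $a$ is a positive multiple of the fiber. In the third, $a$ is pulled back from a nef class $a'$ on the blown-down surface $S'$, with $a'^2=0$ and $K_{S'}\cdot a'<0$. We then repeat this paragraph for $S'$, and conclude by induction on the Picard number.
\end{proof}

If $\alpha_Y|_S=0$, we let $\pi_S:S\to T_S$ be the map to a point. In all cases $\alpha_Y|_S$ is pulled back from $T_S$, so \eqref{e-S} and Theorem \ref{t-kv} give
\begin{equation}\label{e-pi}
R^i(\pi_{S_j})_*L_j=0\qquad\text{for }i>0.
\end{equation}

\subsection{Replacing the class by a line bundle}
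Suppose that $D_k\geq E$. Since $\JJ_k\cdot\OO_Y\subset\OO_Y(-D_k)$, the map $\mu$ induces a morphism of complex spaces $D_k\to N_k$. For a line bundle $M$ on $N_k$ and a component $S$ of $E$, let $M_S$ be the pullback of $M$ to $S$. The following is the key result of this article.

\begin{proposition}\label{p-key}
If $D_k\geq E$, there is a globally generated line bundle $M$ on $N_k$ such that, for each component $S$ of $E$, we have $c_1(M_S)=\lambda_S\,\alpha_Y|_S$ with $\lambda_S>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: The line bundle.} By \eqref{e-pi}, and since $\dim T_{S_j}\leq1$,
\[H^2(X,\mu_*L_j)=H^2(S_j,L_j)=0.\]
By \eqref{e-N} and induction, $H^2(N_k,\OO_{N_k})=0$. The exponential sequence is exact on any complex space, so $c_1:\Pic(N_k)\to H^2(N_k,\Z)$ is surjective.

Consider the classes in $H^2(N_k,\R)$ whose pullback to each $S$ lies in $\pi_S^*H^2(T_S,\R)$. They form a linear subspace that is defined over $\Q$ and contains $\alpha|_{N_k}$. Take a rational point of this subspace close to $\alpha|_{N_k}$, and a line bundle $M$ whose class is a positive multiple of it. Then $c_1(M_S)=\lambda_S\,\alpha_Y|_S$ with $\lambda_S>0$. It remains to show that a power of $M$ is globally generated.

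If $T_S$ is a curve, then $M_S=\pi_S^*H_S$ for an ample line bundle $H_S$ on $T_S$. This is clear if $\mu|_S$ factors through $\pi_S$. Otherwise $S$ is an iterated blow-up of a $\PP^1$-bundle over $T_S$, and it holds because $M_S$ has degree zero on every component of every fiber.

\smallskip
\emph{Step 2: Extension of sections.} Fix $m$ so large that the following hold for all $j<k$:
\begin{itemize}
\item $m\lambda_{S_j}\geq1+c_j$;
\item if $T_{S_j}$ is a curve, then $(\pi_{S_j})_*L_j\otimes H_{S_j}^m$ is globally generated.
\end{itemize}
By \eqref{e-S}, the class of $L_j+mM_{S_j}-(K_{S_j}+\Delta_j|_{S_j})$ is K\"ahler. So Theorem \ref{t-kv} gives
\begin{equation}\label{e-van}
H^i(N_k,\mu_*L_j\otimes M^m)=H^i(S_j,L_j\otimes M_{S_j}^m)=0\qquad\text{for }i>0.
\end{equation}
By \eqref{e-N}, every section of $M^m$ on $N_j$ extends to $N_{j+1}$, and hence to $N_k$.

\smallskip
\emph{Step 3: There are no base points.} Suppose that the base locus $\Sigma\subset N_k$ of $M^m$ is not empty. Choose $j<k$ such that $\Sigma$ is disjoint from $N_j$ but contains a point $x\in N_{j+1}$. Write $S=S_j$ and $U=X\setminus N_j$.

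On $U$ we have $\mu_*L_j=\OO_{N_{j+1}}$. Therefore $x\in\mu(S)$, and the constant function $1$ defines a non-zero section $\sigma$ of $L_j$ on the connected manifold $S\cap\mu^{-1}(U)$. Let $F$ be a fiber of $\pi_S$ that meets $\mu^{-1}(x)$. The bundle $M_S$ is either pulled back from $T_S$ or numerically trivial. So a section of $M_S^m$ that vanishes at one point of $F$ vanishes at all of them. It follows that
\[\mu(F)\subset\Sigma\subset U,\]
and in particular $\sigma$ is defined near $F$.

Let $s\in H^0(S,L_j\otimes M_S^m)$. By \eqref{e-N} it defines a section of $M^m$ on $N_{j+1}$, which by Step 2 extends to a section $\bar s$ on $N_k$. Near $F$ we have $s=\sigma\cdot\mu^*\bar s$, and $\bar s$ vanishes on $\Sigma$. Hence
\begin{equation}\label{e-zero}
s/\sigma\text{ is holomorphic near $F$ and vanishes on $F$, for every such $s$.}
\end{equation}

Suppose that $T_S$ is a curve, and let $e$ generate $H_S^m$ near the point $\pi_S(F)$. By the choice of $m$, near $F$ the section $\sigma\otimes\pi_S^*e$ is a combination of global sections of $L_j\otimes M_S^m$ with holomorphic coefficients. Dividing by $\sigma$ and using \eqref{e-zero}, we see that $\pi_S^*e$ vanishes on $F$, which is absurd.

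Suppose that $T_S$ is a point. Then $F=S$, so $\sigma$ is a global section of $L_j$, and \eqref{e-zero} says that $H^0(S,L_j\otimes M_S^m)=0$. But $M_S$ is numerically trivial, so \eqref{e-van}, Riemann--Roch and \eqref{e-pi} give
\[h^0(L_j\otimes M_S^m)=\chi(L_j\otimes M_S^m)=\chi(L_j)=h^0(L_j)>0.\]
This contradiction shows that $\Sigma=\emptyset$. We replace $M$ by $M^m$.
\end{proof}

\subsection{The contraction}
The remaining step is to thicken $E$ until Serre vanishing gives the hypothesis of Theorem \ref{t-fujiki}. The same device is used in \cite{HP24}.

\begin{theorem}\label{t-big}
Theorem \ref{t-bpf}(i) holds if $\alpha^3>0$.
\end{theorem}

\begin{proof}
Let $G\geq E$ be a multiple of $E$ with integer coefficients. For $r\geq1$ choose $k$ with $D_k\geq rG$, and let $M$ be as in Proposition \ref{p-key}. Its sections define a morphism $rG\subset D_k\to N_k\to\PP^n$. Let $\varphi_r:rG\to G_r'$ be the part of its Stein factorization with connected fibers. A curve in $E$ is contracted by $\varphi_r$ if and only if it is $\alpha_Y$-trivial. Since $M_S^2=0$ for every $S$, we have $\dim G'_r\leq1$.

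For $t\gg0$ the class
\[-E|_S+tM_S=\kappa|_S+(t\lambda_S-1)\alpha_Y|_S\]
is K\"ahler on every component $S$ of $E$. Ampleness can be tested on reduced irreducible components. Therefore $rG$ is projective and $\OO_{rG}(-G)$ is $\varphi_r$-ample. In particular, two distinct points lie in the same fiber of $\varphi_r$ exactly when a connected chain of $\alpha_Y$-trivial curves joins them. So the continuous quotient map $\varphi$ underlying $\varphi_r$ does not depend on $r$, and neither does the functor $R^1\varphi_*$.

By Serre vanishing for $\varphi_1$, there is an $r$ such that $R^1\varphi_*\OO_G(-lG)=0$ for all $l\geq r$. Put $A=rG$. For $i>0$ the sheaf $\OO_A(-iA)$ has a filtration with quotients $\OO_G(-lG)$, where $ir\leq l<(i+1)r$. Thus $R^1\varphi_*\OO_A(-iA)=0$.

We apply Theorem \ref{t-fujiki} to $\varphi_r:A\to G_r'$ and take the Stein factorization. This gives a contraction $g:Y\to Z$ that is an isomorphism outside $E$, and whose other fibers are those of $\varphi$. Every $\alpha_Y$-trivial curve lies in $E$, so it is contracted. A positive dimensional subvariety of a fiber is either an $\alpha_Y$-trivial curve, or a component $S$ with $M_S$ trivial and hence $\alpha_Y|_S=0$. So Lemma \ref{l-reduction} applies. The resulting class $\alpha_Z$ satisfies $g^*\alpha_Z=\kappa+E$, and it is K\"ahler by Lemma \ref{l-kahler}.
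\end{proof}

\section{Base point freeness for classes that are not big}\label{s-nonbig}

We keep Notation \ref{n-setup}. When $\alpha^3=0$, we show that either the problem is algebraic or $\alpha$ comes from a nef and big class on a surface.

\begin{theorem}\label{t-nonbig}
Theorem \ref{t-bpf}(i) holds if $\alpha^3=0$.
\end{theorem}

\begin{proof}
Suppose first that $H^2(X,\OO_X)=0$. Then line bundles span $H^2(X,\R)$, and hence $\BC(X)$. The open K\"ahler cone contains the class of a line bundle, so $X$ is projective \cite{Gra62}. Also $\alpha$ is the class of a nef $\R$-Cartier divisor $D$ such that $D-(K_X+B)$ is nef and big. On a projective klt pair, such a divisor is $\R$-linearly equivalent to the pullback of an ample $\R$-divisor by a contraction. This is the classical base point free theorem \cite[Theorem 3.9.1]{BCHM10}, applied on a small $\Q$-factorialization. Lemma \ref{l-reduction} gives the remaining assertions.

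Assume from now on that $H^2(X,\OO_X)\neq0$. As $X$ has rational singularities, every resolution carries a non-zero holomorphic $2$-form. Fix a K\"ahler class $\theta$ on $X$. On a resolution $\mu:Y\to X$ satisfying \eqref{e-theta}, put $\theta_Y=\mu^*\theta$ and split $\Theta=\Theta^+-\Theta^-$ into its positive and negative parts, so that
\[\alpha_Y+\Theta^-=K_Y+\Theta^++\eta.\]
Since $\Theta^-$ is $\mu$-exceptional, its product with any two classes pulled back from $X$ is zero.

\begin{claim}\label{c-notpsef}
For $\ve>0$ the class $\alpha_Y+\Theta^--\ve\theta_Y$ is not pseudo-effective.
\end{claim}

\begin{proof}
If it were, intersecting it with $\alpha_Y^2$, $\alpha_Y\theta_Y$ and $\theta_Y^2$ would give
\[\alpha^3\geq\ve\,\alpha^2\theta\geq\ve^2\alpha\,\theta^2\geq\ve^3\theta^3>0.\qedhere\]
\end{proof}

Since $\eta-\ve\theta_Y$ is K\"ahler for small $\ve$, it follows that $K_Y$ is not pseudo-effective. By Theorem \ref{t-uniruled}(1), $Y$ is uniruled. Let $Y\bir W$ be its MRC fibration, with $W$ smooth (see \cite{Cam92} and \cite[Remark 6.10]{CH20}). The general fiber is rationally connected, so all holomorphic forms on $Y$ are pulled back from $W$. Hence $W$ is a surface and $K_W$ is effective.

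By flattening \cite{Hir75}, we may choose the smooth model $W$ so that the graph $\Gamma\subset X\times W$ of $X\bir W$ is flat over $W$. We then choose $Y$ satisfying \eqref{e-theta} and dominating $\Gamma$. Let $q:Y\to W$ be the induced contraction and $F\cong\PP^1$ its general fiber. A smooth compact surface dominated by a compact K\"ahler manifold is K\"ahler, so we can fix a K\"ahler class $h$ on $W$.

\begin{claim}\label{c-psef}
We have $\alpha_Y\cdot F=0$, and $\alpha_Y+\Theta^--\ve q^*h$ is pseudo-effective for small $\ve>0$.
\end{claim}

\begin{proof}
Let $\xi$ be a class such that $\eta-\xi$ is K\"ahler and $\xi\cdot F\leq\alpha_Y\cdot F$. As $\Theta^-\cdot F\geq0$, Theorem \ref{t-uniruled}(2) shows that
\[\alpha_Y+\Theta^--\xi=\bigl(K_{Y/W}+\Theta^++\eta-\xi\bigr)+q^*K_W\]
is pseudo-effective. If $\alpha_Y\cdot F>0$, we could take $\xi=\ve\theta_Y$, contrary to Claim \ref{c-notpsef}. For the second assertion take $\xi=\ve q^*h$.
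\end{proof}

\begin{claim}\label{c-beta}
We have $\alpha_Y=q^*\beta$ for a nef and big class $\beta$ on $W$.
\end{claim}

\begin{proof}
The fibers of $\Gamma\to W$ define homologous effective $1$-cycles on $X$, of $\alpha$-degree zero. Since $\alpha$ is nef, all their components are $\alpha$-trivial. So every curve contracted by $q$ is $\alpha_Y$-trivial.

Put $\beta=q_*(\alpha_Y\cdot\eta)/(\eta\cdot F)\in H^{1,1}(W,\R)$. Let $W^0$ be the Zariski open set over which $q$ is smooth, hence a $\PP^1$-bundle. By the Leray--Hirsch theorem and the projection formula, $\alpha_Y-q^*\beta$ vanishes in $H^2(q^{-1}(W^0),\R)$. It is therefore the class of an $\R$-divisor $R$ supported over $W\setminus W^0$, and $R$ has degree zero on every curve contracted by $q$.

For each curve $C\subset W\setminus W^0$, apply Zariski's lemma \cite[Lemma III.8.2]{BHPV04} over a small disc transversal to $C$ at a general point. It shows that $R$ is a real multiple of $q^*C$ near the fiber over that point. After adding these multiples of the curves $C$ to $\beta$, we may assume that $q(\Supp R)$ is finite. The fibers of $\Gamma\to W$ are curves, so $R$ is now exceptional and numerically trivial over the normalization of $\Gamma$. By the negativity lemma, $R=0$.

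Thus $\alpha_Y=q^*\beta$, and $\beta$ is nef because its pullback is \cite[Theorem 1]{Pau98}. Intersect the pseudo-effective class of Claim \ref{c-psef} with $\theta_Y^2$ and with $\alpha_Y\theta_Y$. This gives
\[q^*\beta\cdot\theta_Y^2\geq\ve\,q^*h\cdot\theta_Y^2>0,\qquad(\beta^2-\ve\,\beta\cdot h)(\theta_Y\cdot F)\geq0.\]
By the first inequality $\beta\neq0$, so $\beta\cdot h>0$. By the second, $\beta^2>0$.
\end{proof}

By Lemma \ref{l-kodaira}, after blowing up $W$ and $Y$ we have $\beta=\kappa_W+E_W$, where $\kappa_W$ is K\"ahler and the components of $E_W\geq0$ are exactly the $\beta$-trivial curves. Since $E_W$ has negative degree on each of its components, their intersection matrix is negative definite. Let $\nu:W\to Z$ be their contraction \cite{Gra62}.

The map $g=\nu\circ q$ contracts every $\alpha_Y$-trivial curve. A subvariety of a fiber of $g$ is mapped by $q$ to a point or to a $\beta$-trivial curve. So Lemma \ref{l-reduction} applies. As $q^*$ is injective, the resulting class satisfies $\nu^*\alpha_Z=\beta=\kappa_W+E_W$. It is K\"ahler by Lemma \ref{l-kahler}, applied to $\nu$.
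\end{proof}

\section{Main theorems}\label{s-main}

\begin{proof}[Proof of Theorem \ref{t-bpf}]
Case (i) is Theorems \ref{t-big} and \ref{t-nonbig}. In case (ii) put $\omega=\alpha-(K_X+B)$. For small rational $\ve>0$ the pair $(X,(1-\ve)B)$ is klt and $\omega+\ve B$ is K\"ahler, so case (i) applies. Finally $-(K_X+B)=\omega-f^*\alpha_Z$ is $f$-ample.
\end{proof}

To run the MMP we only need one extremal contraction at each step. A very general K\"ahler class provides it; this is a familiar device, used for example in \cite{DHY23}.

\begin{proposition}\label{p-ray}
Let $(X,B)$ be a $\Q$-factorial dlt pair on a compact K\"ahler $3$-fold, with $K_X+B$ not nef. Then there is a contraction $f:X\to Z$ of a $(K_X+B)$-negative extremal ray of $\NA(X)$ such that $Z$ is K\"ahler, $\rho(X/Z)=1$ and $-(K_X+B)$ is $f$-ample. If $f$ is bimeromorphic and contracts a divisor, then $(Z,f_*B)$ is $\Q$-factorial and dlt.
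\end{proposition}

\begin{proof}
Write $D=K_X+B$. Each curve $C$ with $D\cdot C<0$ defines a linear form $\ell_C=[C]/(-D\cdot C)$ on $\BC(X)$. There are countably many such forms, since $H_2(X,\Z)$ is countable. Choose a K\"ahler class $\omega$ at which distinct forms $\ell_C$ take distinct values. Let $t>0$ be the least number such that $\alpha=D+t\omega$ is nef, and let $f:X\to Z$ be given by Theorem \ref{t-bpf}(ii).

Since $\alpha$ is not K\"ahler, $f$ is not an isomorphism. Being projective, it contracts a curve. The contracted curves are the $\alpha$-trivial ones, and they satisfy $D\cdot C<0$ and $\ell_C(\omega)=1/t$. So they all define the same form $\ell$. By Lemma \ref{l-descent}, $f^*\BC(Z)=\ker\ell$, and thus $\rho(X/Z)=1$. For $\gamma\in\BC(Z)$ and small $\ve$, both classes $\alpha\pm\ve f^*\gamma$ are nef. Hence every element of $\NA(X)\cap\alpha^\perp$ vanishes on $\ker\ell$. So $\NA(X)\cap\alpha^\perp=\R_{\geq0}\,\ell$ is an extremal ray, and $f$ is its contraction.

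Suppose that $f$ is bimeromorphic and contracts a prime divisor $S$. By the negativity lemma $\ell(S)<0$, so $\Ex(f)=S$. Take $K_X$, or the strict transform of a Weil divisor on $Z$, and add a rational multiple of $S$ to make it lie in $\ker\ell$. By Lemma \ref{l-descent} the result descends to a $\Q$-line bundle on $Z$. Thus $Z$ is $\Q$-factorial. That $(Z,f_*B)$ is dlt follows from the negativity lemma as in \cite[Corollary 3.44]{KM98}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t-mm} and \ref{t-mfs}]
Start with $(X_0,B_0)=(X,B)$. If $K_{X_i}+B_i$ is nef, stop. Otherwise take $f:X_i\to Z$ from Proposition \ref{p-ray}. If $\dim Z<3$, then $f$ is a Mori fiber space and we stop. If $f$ is divisorial, put $X_{i+1}=Z$. If $f$ is small, let $X_{i+1}$ be its flip, given by Theorem \ref{t-flips}(1). In both cases the strict transform $B_{i+1}$ of $B_i$ gives a $\Q$-factorial dlt pair on a compact K\"ahler $3$-fold.

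Consider the dimension of the subspace of $H_4(X_i,\R)$ spanned by prime divisors. Removing an analytic set of dimension at most $1$ does not change the fourth Borel--Moore homology group, so flips preserve this dimension. A divisorial contraction lowers it, because the contracted divisor has non-zero class on the K\"ahler variety $X_i$. So there are finitely many divisorial contractions. By Theorem \ref{t-flips}(2) the process stops at some $X_n$.

Let $p:V\to X$ and $p':V\to X_n$ be a common resolution. By the negativity lemma,
\[p^*(K_X+B)=p'^*(K_{X_n}+B_n)+R,\]
where $R$ is effective and $p'$-exceptional. On a normal variety, plurisubharmonic functions extend across analytic sets of codimension at least $2$. It follows that $K_X+B$ is pseudo-effective if and only if $K_{X_n}+B_n$ is.

If $K_{X_n}+B_n$ is nef, it is pseudo-effective. If $X_n$ carries a Mori fiber space, then every point lies on a $(K_{X_n}+B_n)$-negative curve, so $K_{X_n}+B_n$ is not pseudo-effective. The process therefore ends with a nef model when $K_X+B$ is pseudo-effective, and with a Mori fiber space when it is not.
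\end{proof}

\end{document}
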